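\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{ass}{Assumption}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gs}{\mathbf{s}}
\newcommand{\gX}{\boldsymbol{X}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\eps}{\varepsilon}

\title{An elementary proof of the concentration\\ of the $\rho$-posterior distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ independent observations, a density model and a prior on it, Baraud and Birg\'e proved that their $\rho$-posterior distribution concentrates on a Hellinger ball around the true density, even if the model is wrong or the data are not equidistributed. Their argument relies on Talagrand's inequality and on moment bounds from the theory of $\rho$-estimation. We give a short, self-contained proof of their theorem, under the same assumption and with smaller constants. In place of Talagrand's inequality we use an exponential bound for suprema which follows from the monotonicity of $e^{y}-2y$ on $(-\infty,\log 2]$ and Jensen's inequality.
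\end{abstract}

\section{Introduction}

This note gives an elementary proof of the main result, Theorem~1, of Baraud and Birg\'e (2020), hereafter BB. That result addresses a weakness of the Bayes posterior: in the model of uniform distributions on $[0,t]$, for instance, one outlying observation can carry all of its mass far from the truth. The remedy of BB is to replace the logarithm of each likelihood ratio by a bounded function, as in the $\rho$-estimators of Baraud, Birg\'e and Sart (2017). The resulting \emph{$\rho$-posterior} satisfies a non-asymptotic concentration bound in Hellinger distance, whatever the densities of the observations.

The proof in BB starts from two outside results. One is a pair of moment bounds from Baraud and Birg\'e (2018, Proposition~3). The other is the inequality of Talagrand (1996) for suprema of empirical processes, in a version with explicit constants that comes from the entropy method; see Ledoux (1996) and Massart (2000). This inequality is applied on a doubly indexed family of shells to obtain a uniform bound on the test statistics. The numerator and denominator of the posterior are then compared by a further decomposition into dyadic shells.

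Later authors have avoided empirical process theory by changing the procedure. Baraud (2024), Khribch and Alquier (2026) and Baraud and Romon (2026) replace the supremum that defines the $\rho$-posterior by a Gibbs average or a soft maximum. Their theorems therefore concern other distributions, and we know of no other proof of the theorem of BB itself.

We keep the general plan of BB, namely a uniform bound followed by a comparison of two integrals. Our proof differs from theirs in three ways.

\smallskip\noindent
--- No concentration theorem is quoted. What we need is Lemma~\ref{lem-exp}, which we prove by a direct comparison for one random vector and by Jensen's inequality for a sum.

\smallskip\noindent
--- The moment bounds are obtained by integrating two one-line pointwise inequalities. We bound the mean in terms of the distance between the two candidate densities, which is the form in which the prior enters.

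\smallskip\noindent
--- Each of the two decompositions into shells is replaced by the identity $e^{-x}=\int_{x}^{\infty}e^{-z}\,dz$, and no union bound is needed.

\smallskip\noindent
Apart from textbook measure theory, everything we use is proved below.

These ingredients have predecessors. Lemma~\ref{lem-exp} is a rough form of Talagrand's inequality, and sharper deviation bounds are known (Klein and Rio, 2005); its interest lies in its proof. Its statement is an analogue for bounded variables of the inequality $\E\exp\sup_{\tau}(G_{\tau}-\E G_{\tau}^{2}/2)\le\exp\E\sup_{\tau}G_{\tau}$ for centred Gaussian processes, due to Tsirelson (1985) and Vitale (1996). Proving a one-variable inequality in a form that passes to products is the method of Maurey (1991), and Samson (2007) used it, with infimum convolutions, for suprema of sums. We are not aware of an earlier occurrence of our one-variable argument. Laplace transforms of suprema with a quadratic penalty are studied by Kanade, Rebeschini and Va\v{s}kevi\v{c}ius (2022) and by Puchkin and Zhivotovskiy (2023), and our integral over the radius is a continuous version of the peeling used by the latter. Our bound on the mean comes from completing a square, as in the variational formula for the Hellinger affinity in Baraud (2011).

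Section~\ref{sec-frame} fixes the notation and Section~\ref{sec-main} states the theorem. In Section~\ref{sec-proof} we deduce it from two propositions, which are proved in Section~\ref{sec-props}.

\section{Framework, notations and assumptions}\label{sec-frame}

\subsection{The observations and the Hellinger distance}

All densities are probability densities with respect to a $\sigma$-finite measure $\mu$ on a measurable space $(\mathscr X,\mathscr A)$. The observation $\gX=(X_{1},\dots,X_{n})$ has independent coordinates with arbitrary densities $s_{1},\dots,s_{n}$, and we write $\gs=(s_{1},\dots,s_{n})$. For densities $t,t'$, let
\[
h^{2}(t,t')=\frac12\int\big(\sqrt t-\sqrt{t'}\big)^{2}d\mu=1-\int\sqrt{tt'}\,d\mu,
\qquad
h^{2}(\gs,t)=\frac1n\sum_{i=1}^{n}h^{2}(s_{i},t).
\]
Minkowski's inequality gives $h(\gs,t')\le h(\gs,t)+h(t,t')$. We also set
\[
f_{t,t'}=\frac{\sqrt{t'}-\sqrt t}{\sqrt{t'}+\sqrt t},
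\]
with the value $0$ where $t=t'=0$. This is the function denoted $\psi(\sqrt{t'/t})$ in BB. It satisfies $|f_{t,t'}|\le1$ and $f_{t',t}=-f_{t,t'}$.

\subsection{The model and the $\rho$-posterior distribution}

The model is a set $\overline S$ of densities, equipped with a $\sigma$-algebra $\mathscr S$ and a prior probability $\pi$. We write $\sB(u,r)=\{t\in\overline S:\ h(u,t)\le r\}$ and define $\sB(\gs,r)$ in the same way. Our only assumption is Assumption~1 of BB.

\begin{ass}\label{ass}
(i) The map $(x,t)\mapsto t(x)$ is $\mathscr A\otimes\mathscr S$-measurable.

(ii) The model has a nonempty countable subset $S$ such that, for each $(t,t')\in\overline S\times S$, some sequence $(t_{k})$ in $S$ satisfies $t_{k}\to t$ and $f_{t_{k},t'}\to f_{t,t'}$ at every point of $\mathscr X$.
\end{ass}

By Scheff\'e's lemma such a sequence also satisfies $h(t_{k},t)\to0$, so $S$ is dense in $\overline S$. Fix $\beta>0$ and let
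\[
\Psi(t,t')=\sum_{i=1}^{n}f_{t,t'}(X_{i}),\qquad \Psi(t)=\sup_{t'\in S}\Psi(t,t').
\]
The $\rho$-posterior distribution $\pi_{\gX}$ is defined by
\[
\frac{d\pi_{\gX}}{d\pi}(t)=\frac{e^{-\beta\Psi(t)}}{\int_{\overline S}e^{-\beta\Psi(t')}\,d\pi(t')}.
\]
This makes sense because $|\Psi(t)|\le n$ and, by (i), $\Psi(t)$ is a countable supremum of measurable functions of $(\gX,t)$. The balls are measurable by (i) and Tonelli's theorem.

\section{The main result}\label{sec-main}

The radius of concentration involves two quantities, which we define exactly as in BB.

\subsection{The quantity $\eps_{n}$}

Let $Z(t,t')=\Psi(t,t')-\E\Psi(t,t')$ and, with $\sup\varnothing=0$,
\[
w(y)=\E\sup_{t,t'\in S\cap\sB(\gs,y)}|Z(t,t')|,
\qquad
\eps_{n}=\sup\big\{y>0:\ w(y)>0.006\,ny^{2}\big\}\vee\frac1{\sqrt n}.
\]
The number $\eps_{n}$, written $\eps_{n}^{\overline S}(\gs)$ in BB, is finite since $w\le2n$. For every $y'>y\vee\eps_{n}$ we have $w(y)\le w(y')\le0.006\,ny'^{2}$, hence
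\begin{equation}\label{eq-w}
w(y)\le0.006\,n\,(y^{2}+\eps_{n}^{2})\quad\text{for all }y>0.
\end{equation}

\subsection{The quantity $\eta_{n}(u)$}

For $u\in\overline S$ let, again with $\sup\varnothing=0$,
\[
\eta_{n}(u)=\sup\Big\{r\in(0,1]:\ \pi\big(\sB(u,2r)\big)>e^{\beta nr^{2}/8}\,\pi\big(\sB(u,r)\big)\Big\}.
\]
This is $\eta_{n}^{\overline S,\pi}(u)$ in BB. Since $\sB(u,r)=\overline S$ for $r\ge1$,
\begin{equation}\label{eq-doubling}
\pi\big(\sB(u,2r)\big)\le e^{\beta nr^{2}/8}\,\pi\big(\sB(u,r)\big)\quad\text{for all }r>\eta_{n}(u).
\end{equation}

\subsection{The theorem}

\begin{thm}\label{thm}
Under Assumption~\ref{ass}, for every $\gs$ and $\xi>0$ there is an event $\Omega_{\xi}$ with $\P(\Omega_{\xi})\ge1-e^{-\xi}$ on which
\[
\pi_{\gX}\big(\sB(\gs,r)\big)\ge1-e^{-\xi'}\quad\text{for all }\xi'>0\text{ and }r\ge\overline r_{n},
\]
where
\[
\overline r_{n}=\inf_{u\in\overline S}\big[c_{1}h(\gs,u)+c_{2}\eta_{n}(u)\big]+c_{3}\eps_{n}+c_{4}\sqrt{\frac{\xi+\xi'+\log4}{n}}
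\]
and $c_{1}=5.25$, $c_{2}=8.5$, $c_{3}=1/3$, $c_{4}=\max\{17,\,2\beta^{-1/2}\}$.
\end{thm}

Theorem~1 of BB is the same statement with $c_{1}=15$, $c_{2}=16$, $c_{3}=0.62$, $c_{4}=3.5\max\{375,\beta^{-1/2}\}$ and $2.61$ in place of $\log4$. Each of our constants is smaller, so Theorem~\ref{thm} implies theirs for every $\beta>0$.

\section{Proof of Theorem~\ref{thm}}\label{sec-proof}

We use two results, whose proofs are in Section~\ref{sec-props}. The first concerns only the data and the second only the prior.

\begin{prop}\label{prop-psi}
Let $\xi>0$ and $\Delta=n\eps_{n}^{2}/72+36(\xi+\log2)$. There is an event $\Omega_{\xi}$ with $\P(\Omega_{\xi})\ge1-e^{-\xi}$ on which, for all $t,u\in\overline S$,
\begin{equation}\label{eq-psi}
\frac n3h^{2}(u,t)-\frac{9n}4h^{2}(\gs,u)-\Delta\ \le\ \Psi(t)\ \le\ \frac{9n}4h^{2}(\gs,t)+\Delta.
\end{equation}
\end{prop}

\begin{prop}\label{prop-prior}
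If $u\in\overline S$ and $\eta>\eta_{n}(u)$, then
\[
0<\int_{\overline S}e^{-\beta nh^{2}(u,t)/12}\,d\pi(t)\le2\pi\big(\sB(u,2\eta)\big).
\]
\end{prop}

We work on $\Omega_{\xi}$. Take $u\in\overline S$, $\eta>\eta_{n}(u)$ and $\xi'>0$, and set
\[
A=\frac{9n}{4}\big[h(\gs,u)+2\eta\big]^{2}+\Delta.
\]
By \eqref{eq-psi}, $\Psi(t)\le A$ on $\sB(u,2\eta)$ and $\Psi(t)\ge nh^{2}(u,t)/3-A$ on $\overline S$. We use the first bound in the denominator of $\pi_{\gX}$ and the second in its numerator. Proposition~\ref{prop-prior} then gives
\[
\int_{\overline S}e^{\beta nh^{2}(u,t)/4}\,d\pi_{\gX}(t)
\le\frac{e^{\beta A}\int_{\overline S}e^{-\beta nh^{2}(u,t)/12}\,d\pi(t)}{e^{-\beta A}\,\pi\big(\sB(u,2\eta)\big)}
\le2e^{2\beta A}.
\]
By Markov's inequality, $\pi_{\gX}(\sB(u,R))\ge1-e^{-\xi'}$ for $R>0$ defined by
\[
R^{2}=\frac{8A}{n}+\frac{4(\xi'+\log2)}{\beta n}
=18\big[h(\gs,u)+2\eta\big]^{2}+\frac{\eps_{n}^{2}}{9}+\frac{288(\xi+\log2)+4\beta^{-1}(\xi'+\log2)}{n}.
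\]
Now $\sB(u,R)\subset\sB(\gs,h(\gs,u)+R)$ and, since $\sqrt{18}<4.25$ and $\sqrt{288}<17$,
\[
h(\gs,u)+R\le c_{1}h(\gs,u)+c_{2}\eta+c_{3}\eps_{n}+c_{4}\sqrt{\frac{\xi+\xi'+\log4}{n}}.
\]
The event $\Omega_{\xi}$ does not depend on $u$, $\eta$ or $\xi'$, so the conclusion holds for all $r>\overline r_{n}$. It also holds for $r=\overline r_{n}$, because $\sB(\gs,r)$ decreases to $\sB(\gs,\overline r_{n})$ as $r\downarrow\overline r_{n}$.\qed

\section{Proofs of Propositions~\ref{prop-psi} and~\ref{prop-prior}}\label{sec-props}

\subsection{Two preliminary lemmas}

\begin{lem}\label{lem-exp}
Let $T$ be a nonempty countable set and let $U_{1},\dots,U_{n}$ be independent centred random vectors with values in $[-1/3,1/3]^{T}$. Then
\[
\E\exp\Big[\sup_{\tau\in T}\sum_{i=1}^{n}\big(U_{i,\tau}-\E U_{i,\tau}^{2}\big)\Big]
\le\exp\Big[2\,\E\sup_{\tau\in T}\sum_{i=1}^{n}U_{i,\tau}\Big].
\]
\end{lem}

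\begin{proof}
By monotone convergence we may assume that $T$ is finite. Write $M(c)=\max_{\tau}c_{\tau}$ for $c\in\R^{T}$, and consider the following property of a bounded random vector $Y$ in $\R^{T}$:
\begin{equation}\label{eq-star}
\E\exp M(c+Y)\le\exp\E M(c+2Y)\quad\text{for all }c\in\R^{T}.
\end{equation}
Let $v_{i,\tau}=\E U_{i,\tau}^{2}$ and $Y_{i}=U_{i}+v_{i}$. The lemma is \eqref{eq-star} with $Y=\sum_{i}Y_{i}$ and $c=-2\sum_{i}v_{i}$. It therefore suffices to check \eqref{eq-star} for each $Y_{i}$ and to show that it is preserved by independent sums.

\smallskip
\emph{One vector.} We drop the index $i$ and set $\phi(y)=e^{y}-2y$. Since $\E Y_{\tau}=v_{\tau}\le1/9$, we have $Y_{\tau}\le4/9<\log2$ and $\E Y_{\tau}^{2}=v_{\tau}+v_{\tau}^{2}\le(10/9)\E Y_{\tau}$. Taylor's formula and $e^{4/9}<1.8$ give $\phi(y)\le1-y+0.9y^{2}$ for $y\le4/9$. Hence $\E\phi(Y_{\tau})\le1$ for every $\tau$.

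Adding a constant to all coordinates of $c$ multiplies both sides of \eqref{eq-star} by the same factor, so we may assume that $M(c)=c_{\tau_{0}}=0$ for some $\tau_{0}$. Then $G=M(c+Y)$ satisfies $Y_{\tau_{0}}\le G\le\log2$. As $\phi$ decreases on $(-\infty,\log2]$, it follows that $\E\phi(G)\le\E\phi(Y_{\tau_{0}})\le1$, that is,
\[
\E e^{G}\le1+2\E G\le e^{2\E G}.
\]
Finally $2G=M(2c+2Y)\le M(c+2Y)$, because no coordinate of $c$ is positive. This proves \eqref{eq-star}.

\smallskip
\emph{Sums.} Let $Y$ and $Y'$ be independent and satisfy \eqref{eq-star}. Denote by $\E_{Y}$ and $\E_{Y'}$ integration in one variable only, and set $K(Y)=\E_{Y'}M(c+2Y+2Y')$. Then
\begin{align*}
\E\exp\big[M(c+Y+Y')-\E K(Y)\big]
&\le\E_{Y'}\exp\E_{Y}\big[M(c+2Y+Y')-K(Y)\big]\\
&\le\E_{Y}\E_{Y'}\exp\big[M(c+2Y+Y')-K(Y)\big]\le1.
\end{align*}
The first inequality is \eqref{eq-star} for $Y$ at the point $c+Y'$, the second follows from Jensen's inequality and Fubini's theorem, and the third is \eqref{eq-star} for $Y'$ at the point $c+2Y$. Thus $Y+Y'$ satisfies \eqref{eq-star}.
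\end{proof}

\begin{lem}\label{lem-mom}
For all densities $s,t,t'$,
\[
\int f_{t,t'}\,s\,d\mu\le2h^{2}(s,t)-\tfrac12h^{2}(t,t'),
\qquad
\int f_{t,t'}^{2}\,s\,d\mu\le2h^{2}(s,t)+2h^{2}(s,t').
\]
\end{lem}

\begin{proof}
Write $f=f_{t,t'}$, $a=\sqrt t$, $b=\sqrt{t'}$, $c=\sqrt s$ and $m=(a+b)/2$. At every point, $(1-f)m=a$ and $fm=(b-a)/2$. Since $1-f\ge0$ and $c^{2}\ge2cm-m^{2}$,
\[
(1-f)c^{2}\ge2ac-am.
\]
The right-hand side has integral $2[1-h^{2}(s,t)]-[1-h^{2}(t,t')/2]$, which gives the first bound. Since $|f|\le1$,
\[
|f|c\le|f|m+|c-m|=\tfrac12|b-a|+|c-m|=\max\{|c-a|,|c-b|\}.
\]
Hence $f^{2}c^{2}\le(c-a)^{2}+(c-b)^{2}$, and integration gives the second bound.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-psi}}

Set $\lambda=1/36$. For $\tau=(t,t')\in S^{2}$, let
\[
D(\tau)=nh^{2}(\gs,t)+nh^{2}(\gs,t'),\qquad
U_{i,\tau}=\lambda\big[f_{t,t'}(X_{i})-\E f_{t,t'}(X_{i})\big].
\]
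Then $|U_{i,\tau}|\le1/18$, $\sum_{i}U_{i,\tau}=\lambda Z(\tau)$ and, by Lemma~\ref{lem-mom}, $\sum_{i}\E U_{i,\tau}^{2}\le2\lambda^{2}D(\tau)$. For $z>0$, define
\[
V_{z}=\sup_{\tau\in S^{2}}\mathbf 1_{\{D(\tau)\le z\}}\exp\big[\lambda Z(\tau)-2\lambda^{2}D(\tau)\big],
\]
which is jointly measurable in $(z,\gX)$ because $S$ is countable. If $D(\tau)\le z$, both components of $\tau$ lie in $\sB(\gs,\sqrt{z/n})$. Lemma~\ref{lem-exp} with $T=\{D\le z\}$, followed by \eqref{eq-w} and $0.012<\lambda/2$, therefore gives
\[
\E V_{z}\le\exp\big[2\lambda\,w(\sqrt{z/n})\big]\le\exp\big[\lambda^{2}(z+n\eps_{n}^{2})/2\big].
\]
(If $T$ is empty, then $V_{z}=0$ and the bound is trivial.) Writing $e^{-\lambda^{2}D(\tau)}=\int_{D(\tau)}^{\infty}\lambda^{2}e^{-\lambda^{2}z}\,dz$, we obtain
\[
\E\sup_{\tau\in S^{2}}\exp\big[\lambda Z(\tau)-3\lambda^{2}D(\tau)\big]
\le\int_{0}^{\infty}\lambda^{2}e^{-\lambda^{2}z}\,\E V_{z}\,dz
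\le2e^{\lambda^{2}n\eps_{n}^{2}/2}=e^{\lambda\Delta-\xi}.
\]
By Markov's inequality, the event
\[
\Omega_{\xi}=\big\{Z(\tau)\le D(\tau)/12+\Delta\ \text{ for all }\tau\in S^{2}\big\}
\]
has probability at least $1-e^{-\xi}$.

For $t,t'\in S$, Lemma~\ref{lem-mom} and the triangle inequality give
\[
\E\Psi(t,t')\le2nh^{2}(\gs,t)-\frac n2h^{2}(t,t'),\qquad
D(t,t')\le3nh^{2}(\gs,t)+2nh^{2}(t,t').
\]
On $\Omega_{\xi}$ we therefore have
\[
\Psi(t,t')\le\frac{9n}4h^{2}(\gs,t)-\frac n3h^{2}(t,t')+\Delta.
\]
Applying this to both $(t,t')$ and $(t',t)$, and using $\Psi(t',t)=-\Psi(t,t')$, we get
\[
\frac n3h^{2}(t',t)-\frac{9n}4h^{2}(\gs,t')-\Delta\ \le\ \Psi(t,t')\ \le\ \frac{9n}4h^{2}(\gs,t)+\Delta.
\]
These inequalities extend to $(t,t')\in\overline S\times S$ by passing to the limit along the sequence $(t_{k})$ of Assumption~\ref{ass}. Taking the supremum over $t'\in S$ proves \eqref{eq-psi} for $t\in\overline S$ and $u\in S$. The left-hand side of \eqref{eq-psi} is continuous in $u$ and $S$ is dense, so it holds for all $u\in\overline S$.\qed

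\subsection{Proof of Proposition~\ref{prop-prior}}

Let $p=\pi(\sB(u,2\eta))$ and $g(r)=e^{-\beta nr^{2}/24}\,\pi(\sB(u,r))$. Clearly $g\le p$ on $(0,2\eta]$, and \eqref{eq-doubling} says that $g(2r)\le g(r)$ for $r\ge\eta$. By repeated halving of the radius, $g\le p$ on $(0,\infty)$. Consequently
\[
\int_{\overline S}e^{-\beta nh^{2}(u,t)/12}\,d\pi(t)
=\int_{0}^{\infty}e^{-z}\,\pi\Big(\sB\Big(u,\sqrt{12z/(\beta n)}\Big)\Big)\,dz
\le p\int_{0}^{\infty}e^{-z/2}\,dz=2p.
\]
The integral on the left is positive because its integrand is.\qed

\end{document}
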